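\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Short subsequences of index one]{Short subsequences of index one over cyclic groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a cyclic group of prime order $p$ and let $S$ be a sequence over $G$ of length $p$ in which no element occurs more than $h$ times. Gao, Li, Peng, Plyley, and Wang conjectured that $S$ has a subsequence of index one with at most $h$ terms. We prove this conjecture for all sufficiently large $p$ and all $h$. The bound is attained for every $h$. We also show that for composite orders $n$ no length of the form $Cn$ forces a subsequence of index one.
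\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a cyclic group of order $n \ge 2$ and let $g$ be a generator. A sequence over $G$ has the form $S = (n_1g) \cdot \ldots \cdot (n_lg)$ with $1 \le n_i \le n$. Its {\it $g$-norm} is $\|S\|_g = (n_1 + \ldots + n_l)/n$, and its {\it index} $\ind (S)$ is the minimum of its norms over all generators. Thus a sequence has index one if some choice of generator turns it into a partition of $n$. Such a sequence is a minimal zero-sum sequence. The converse holds for lengths at most three and for lengths at least $\lfloor n/2 \rfloor + 2$ (\cite{SC, Yu}), but not in general.

Write $\mathsf h (S)$ for the largest multiplicity of an element in $S$. It is well known that a sequence $S$ of length $n$ has a nonempty zero-sum subsequence with at most $\mathsf h (S)$ terms. In 1989, Lemke and Kleitman \cite{LK} conjectured that it also has a subsequence of index one. Gao, Li, Peng, Plyley, and Wang \cite{GLPPW} disproved this for all $n \equiv 2 \pmod 4$ with $n \ge 22$, and further composite counterexamples were found in \cite{ZLY}. For prime orders, Gao et al.\ proposed that one subsequence has both properties (\cite[Conjecture 5.1]{GLPPW}):

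\begin{enumerate}
\item[]
{\it If $G$ has prime order $p$ and $S$ is a sequence over $G$ of length $p$, then some subsequence $T$ of $S$ satisfies $\ind (T) = 1$ and $|T| \le \mathsf h (S)$.}
\end{enumerate}

They proved this for $\mathsf h (S) \le 3$ and for $\mathsf h (S) \ge p/2$, and the case $\mathsf h (S) = 4$ follows from \cite{LPYZ}. More is known if the bound on $|T|$ is dropped. Then $T$ exists if $\mathsf h (S) \ge (p-2)/10$ and $p > 24318$ (\cite{GLPPW}), and the recent preprint \cite{IO} confirms the conjecture of Lemke and Kleitman for large primes. To our knowledge, the length bound has remained open in the whole range $5 \le \mathsf h (S) < p/2$. Our main result establishes it for all but finitely many primes.

\begin{theorem} \label{1.1}
There is an absolute constant $p_0$ with the following property. If $G$ is a cyclic group of prime order $p \ge p_0$, then every sequence $S$ over $G$ of length $|S| \ge p$ has a subsequence $T$ with
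\[
\ind (T) = 1 \quad \text{and} \quad |T| \le \mathsf h (S) \,.
\]
\end{theorem}

The length bound makes the problem extremal at every multiplicity. Let $2 \le h < p$, write $p = kh+r$ with $1 \le r < h$, and consider
\[
S = g^h (2g)^h \cdot \ldots \cdot (kg)^h \big( (k+1)g \big)^r \,.
\]
The $h$ largest coefficients add up to exactly $p$. Hence $S$ has only one nonempty zero-sum subsequence with at most $h$ terms. It has exactly $h$ terms, and it disappears when the last term of $S$ is deleted. In contrast, for $h = o(p)$, about $\sqrt{2ph}$ initial terms of $S$ already contain a longer subsequence of index one.

By the Cauchy--Davenport Theorem, the Cayley digraph of a nonempty set $A \subset G \setminus \{0\}$ has a directed cycle of length at most $\lceil p/|A| \rceil$. Theorem \ref{1.1} shows that, after a dilation, some such cycle winds around the group exactly once.

\begin{corollary} \label{1.2}
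Let $G$ be a cyclic group of prime order $p \ge p_0$ and let $A \subset G \setminus \{0\}$ be nonempty. Then there is a sequence $T$ over $A$ with $\ind (T) = 1$ and $|T| \le \lceil p/|A| \rceil$.
\end{corollary}

Geroldinger and Schmid \cite{GS} use the $g$-norm to study sets of lengths over small cyclic groups. There, short exchanges fill out intervals of lengths, and when no exchange is possible a norm explains why, if necessary the norm of a new generator (as in their treatment of the group of order five). A similar alternative appears here for subsequence sums. Either exchanges fill out an interval containing $p$, or a change of generator makes many terms small. Repeating this leads to a single generator for which almost all terms are small. The proof does not use \cite{IO}.

Section \ref{2} fixes the notation and states the results we quote. Theorem \ref{1.1} is proved in Section \ref{3}. The proof gives no numerical value for $p_0$, so the conjecture remains open for finitely many primes. In Remark \ref{3.7} we show that for composite orders the conjecture of Lemke and Kleitman fails by an arbitrarily large factor.

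\section{Background on the index of sequences} \label{2}

For real $a$ and $b$, the symbol $[a,b]$ stands for the set of integers $x$ with $a \le x \le b$, and $\N = \{1, 2, \ldots\}$. If $A$ is a subset of an abelian group and $r \in \N$, then $rA$ is its $r$-fold sumset. Except in Remark \ref{3.7}, $G$ is a cyclic group of odd prime order $p$.

\smallskip
\noindent
{\bf Sequences.} Sequences over $G$ are finite, unordered, and written multiplicatively. We write $|S|$ for the length of $S$, $\supp (S)$ for its support, and $\mathsf v_a (S)$ for the multiplicity of $a$ in $S$. The relation $T \mid S$ says that $T$ is a subsequence, and then $ST^{-1}$ consists of the remaining terms. For $A \subset G$ and $m \in \N$ we put $A^{[m]} = \prod_{a \in A} a^m$.

\smallskip
\noindent
{\bf Values.} Let $g$ be a generator of $G$. The {\it $g$-value} of $a \in G$ is the integer $t \in [1,p]$ with $a = tg$. For $D \subset \Z$ we put $Dg = \{ tg \mid t \in D\}$. If $p \nmid j$, then $g/j$ is the generator with $j(g/j) = g$. If the $g$-values of some nonzero elements are all divisible by $d$, then passing from $g$ to $dg$ divides these values by $d$. We constantly use that $(c_1g) \cdot \ldots \cdot (c_kg)$ has index one whenever $c_1, \ldots, c_k \in \N$ add up to $p$. In particular, the sequences $0$ and $a(-a)$, for $a \ne 0$, have index one.

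\begin{definition} \label{2.1}
Let $m \in \N$, let $l, u, H \ge 0$, and let $g$ be a generator of $G$. A sequence $S$ over $G$ is
\begin{itemize}
\item {\it $m$-free} if it has no subsequence $T$ with $\ind (T) = 1$ and $|T| \le m$;

\item a {\it $(g,l)$-cover} of $[u,H]$ if every $n \in [u,H]$ has a representation $n = c_1 + \ldots + c_k$ with $0 \le k \le l$, $c_1, \ldots, c_k \in \N$, and $(c_1g) \cdot \ldots \cdot (c_kg) \mid S$.
\end{itemize}
\end{definition}

\begin{proposition}[Short zero-sum subsequences] \label{2.2}
Let $S$ be a sequence over $G$ of length $p$ and let $h = \mathsf h (S)$.
\begin{enumerate}
\item $S$ has a zero-sum subsequence $T$ with $|T| \in [1,h]$.

\item If $h \le 3$ or $h \ge p/2$, then $S$ is not $h$-free.
\end{enumerate}
\end{proposition}

\begin{proof}
These are \cite[Lemma 3.1 and Theorem 1.3]{GLPPW}.
\end{proof}

\begin{proposition}[Subsets of $G$] \label{2.3}
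Let $A \subset G$.
\begin{enumerate}
\item Fix $k \ge 3$ and let $p \to \infty$. If $a_1 + \ldots + a_k = 0$ has $o(p^{k-1})$ solutions in $A$, then all of them can be destroyed by removing $o(p)$ elements from $A$.

\item There is an absolute constant $c > 0$ such that the following holds for all large $p$. If $|2A| \le (2+c)|A|$ and $2|2A| - 2|A| + 3 \le p$, then $A$ lies in an arithmetical progression with $|2A| - |A| + 1$ terms.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement 1 is Green's removal lemma \cite[Theorem 1.5]{Gr}, and Statement 2 is the main theorem of Serra and Z\'emor \cite{SZ}.
\end{proof}

\begin{proposition}[Sieve estimates] \label{2.4}~
\begin{enumerate}
\item If $z$ is sufficiently large and $z \le \sqrt x$, then at least $x/(5 \log z)$ integers $b$ with $x/2 < b \le x$ have no prime divisor up to $z$.

\item If $D \subset [1,N]$ and $Q \ge 1$, then
\[
\sum_{q \le Q, \ q \ \text{\rm prime}} q \sum_{a=1}^q \Big( |D \cap (a + q\Z)| - \frac{|D|}{q} \Big)^2 \le (N+Q^2) |D| \,.
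\]
\end{enumerate}
\end{proposition}

\begin{proof}
Statement 1 follows from the uniform version of Buchstab's asymptotic formula (\cite[Chapter III.6]{Te}), and Statement 2 is the large sieve (\cite{Mo}).
\end{proof}

The first two parts of the next lemma are the classical argument of Erd\H os and Graham \cite{EG} for the Frobenius problem.

\begin{lemma} \label{2.5}~
\begin{enumerate}
\item If a nonempty set $E$ generates a finite abelian group $Q$, then every element of $Q$ is a sum of at most $2|Q|/|E|$ elements of $E$.

\item Let $D \subset \N$ be finite with $\gcd D = 1$ and $\max D = Y$. Then every integer $n \ge 2Y^2/|D|$ is a sum of at most $2Y/|D| + n/Y$ elements of $D$.

\item Let $r \le h \le N$ be positive integers. If a list of $N$ positive integers contains no number more than $h$ times, then its $r$ largest entries have sum at least $rN/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
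1. Put $E_0 = E \cup \{0\}$ and $r = \lfloor 2|Q|/|E| \rfloor$. If $rE_0 \ne Q$, then its stabilizer $P$ is a proper subgroup, so $|E_0+P| \ge 2|P|$. Kneser's Theorem gives $|rE_0| \ge r|E_0+P| - (r-1)|P| \ge (r+1)|E|/2 > |Q|$, which is absurd.

2. Apply 1.\ in $\Z/Y\Z$ and then add copies of $Y$.

3. Let $t_1 \ge \ldots \ge t_N$ be the entries. For $i \in [1,h]$ the numbers $t_i, t_{i+h}, t_{i+2h}, \ldots$ are distinct, so there are at most $t_i$ of them. Thus $t_1 + \ldots + t_h \ge N$, and the claim follows.
\end{proof}

\section{Sequences without short subsequences of index one} \label{3}

We begin with two ways of producing sequences of index one. The first one adapts the Farey dissection of \cite[Section 4]{GLPPW} to covers which miss the small integers, and it keeps track of lengths.

\begin{lemma} \label{3.1}
Let $m \le p$, let $S$ be $m$-free, and let $W \mid S$ be a $(g,l)$-cover of $[u,H]$ with $l \le m/2$ and $H > 0$. Put $J = \lceil 2p/H \rceil$, and suppose that $J \le m/4$ and $uJ^2 \le p$. For each $a \in \supp (S)$, with $g$-value $t$, use Dirichlet's Approximation Theorem to fix coprime integers $j \in [1,J]$ and $s \in [0,j]$ such that $i = jt-sp$ satisfies $|i| < p/J$. We call $s/j$ the {\rm type}, $j$ the {\rm denominator}, and $i$ the {\rm offset} of $a$. Thus $a = i(g/j)$, $i \ne 0$, and $\gcd (i,j) = 1$.
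\begin{enumerate}
\item Fewer than $j$ terms of $SW^{-1}$ have a given type $s/j$ and offset at most $-u$.

\item Let $I \ge 0$. If $V \mid SW^{-1}$ consists of $j-1$ terms with denominator $j$ and offsets in $[1,I]$, then $WV$ is a $(g/j, l+j-1)$-cover of $[ju + (j-1)I, jH]$.

\item If $I \ge 4p/m$, then fewer than $j + p/I$ terms of $SW^{-1}$ have a given denominator $j$ and offset at least $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $p/J \le H/2$.

1. Assume that there are $j$ such terms, with $g$-values $t_{\nu}$ and offsets $i_{\nu}$. Then $n = sp - \sum t_{\nu} = - \frac 1j \sum i_{\nu}$ lies in $[u,H]$. Choose $w \in [1,j]$ and $y \in \Z$ with $ws - yj = 1$. The integers
\[
c_{\nu} = wt_{\nu} - yp = (p + wi_{\nu})/j
\]
are positive, their sum is $p - wn$, and $t_{\nu}g = c_{\nu}(g/w)$. The cover provides at most $l$ further terms which are positive multiples of $g/w$ with coefficient sum $wn$. Altogether we have a subsequence of index one and length at most $j + l \le m$, a contradiction.

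2. The subsums of $j-1$ integers coprime to $j$, including the empty sum, meet every class modulo $j$. Indeed, a nonempty proper subset of $\Z/j\Z$ is not invariant under translation by a generator. Hence every $n \in [ju + (j-1)I, jH]$ is a sum of offsets from $V$ plus $jn'$, for some $n' \in [u,H]$.

3. Assume that there are at least $j+p/I$ such terms. By 2., $W$ and $j-1$ of them form a $(g/j, l+j-1)$-cover of $[ju + (j-1)p/J, jH]$, and hence of $[jp/J, 2jp/J]$. Note that $jp/J \le p$. The other offsets are smaller than $p/J$ and their sum exceeds $p$. Subtracting them from $p$ one at a time, we reach the covered interval after at most $p/I$ steps. This gives a subsequence of index one and length at most $l + J + p/I \le m$, a contradiction.
\end{proof}

Lemma \ref{3.1} says nothing about offsets between $-u$ and $0$. The following lemma will rule them out once $u$ is small.

\begin{lemma} \label{3.2}
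Let $R$ be sufficiently large, let $1 \le N \le p/R^5$, and let $g$ be a generator of $G$. If each of $D^+ \subset [1,N]$ and $D^- \subset [-N,-1]$ has at least $N/R$ elements, then there is a sequence over $(D^+ \cup D^-)g$ of index one and length at most $2R^5$.
\end{lemma}

\begin{proof}
CASE 1: \ $N \le R^5$.

Take $a \in D^+$ and $-c \in D^-$. After a change of generator, $a$ and $c$ are coprime. Choose $w \in [1,a]$ with $cw \equiv p \pmod a$. Since $cw \le N^2 \le p$ and $p$ is prime, we have $cw < p$. With respect to $(ag)/w$, the elements $ag$ and $-cg$ have values $w$ and $(p-cw)/a$. So $(ag)^c(-cg)^a$ has index one.

\smallskip
\noindent
CASE 2: \ $N > R^5$.

Put $Q = 128R^2$, so that $Q^2 \le N$. Let $D \in \{D^+, D^-\}$. Call a prime $q \le Q$ bad for $D$ if at least $q/3$ classes modulo $q$ contain fewer than $|D|/(2q)$ elements of $D$. A bad prime contributes at least $|D|^2/12$ to the sum in Proposition \ref{2.4}.2, and this sum is at most $2R|D|^2$. So at most $24R$ primes are bad for $D$, and some prime $q \in [Q/2,Q]$ is bad for neither set. Some nonzero class modulo $q$ then contains at least $N/(2Rq) \ge 2$ elements of each set.

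Let $E$ be the part of $D^+ \cup D^-$ in this class, and put
\[
a = \max E, \quad c = - \min E, \quad d = \gcd (E-E), \quad w = d/\gcd (c,d) \,.
\]
Then $a, c \ge N/(4R)$ and $d \le 2N/(|E|-1) \le 4Rq$. Since $q \mid d$ and $q \nmid c$, we have $q \mid w$, and so $64R^2 \le w \le 512R^3$.

The set $D' = \{ (e+c)/d \mid e \in E \} \setminus \{0\}$ has greatest common divisor $1$ and maximum $Y = (a+c)/d$, and $2Y/|D'| \le 8R$. The integer $n = wc/d$ satisfies
\[
8R \le \frac nY = \frac{wc}{a+c} \le w - 8R \,.
\]
By Lemma \ref{2.5}.2, $n$ is a sum of exactly $w$ elements of $D' \cup \{0\}$. Equivalently, there are $e_1, \ldots, e_w \in E$ with sum zero.

Since $-c/d$ has order $w$ modulo $1$, there is a $\theta \in \frac 1d \Z$ with $\theta e \equiv 1/w \pmod 1$ for all $e \in E$. Choose an integer $\lambda = \theta p + \delta$ with $|\delta| < 1$. Then $c_{\nu} = p/w + \delta e_{\nu}$ is an integer congruent to $\lambda e_{\nu}$ modulo $p$. The $c_{\nu}$ are positive because $wN < p$, and their sum is $p$. In particular $p \nmid \lambda$. So $(e_1g) \cdot \ldots \cdot (e_wg)$ has norm one with respect to $g/\lambda$.
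\end{proof}

From now on $\eps = 10^{-3}$. In the next three propositions, $m \le p$ is a sufficiently large integer and $X = p/m$. There, asymptotic notation refers to $m \to \infty$ and is uniform in all other data, including $p$. The first of these propositions provides the change of generator.

\begin{proposition} \label{3.3}
Let $A \subset G$ be such that $A^{[m]}$ is $m$-free, and let $g$ be a generator. Let $B$ be a set of $K$ integers $b$ with $x/2 < b \le x$ and $Bg \subset A$. Suppose that
\[
K \ge m^{\eps}, \quad x/K \le m^2, \quad \text{and} \quad (p/x)^2 \ge m^{0.05} \, x/K \,.
\]
Then, for some generator, at least $Km^{-o(1)}$ elements of $Bg$ have value at most $4X$.
\end{proposition}

\begin{proof}
Put $L = \log m$ and $\tau = L^{-1/2}$, and choose $d \in \N$ such that $d^{\tau} |B \cap d\Z|$ is maximal. Then $K \le d^{\tau-1}x$, so $d \le m^3$ and $d^{\tau} = m^{o(1)}$. We replace $g$, $x$, and $B$ by $dg$, $x/d$, and $\{b/d \mid b \in B \cap d\Z\}$. This divides $K$ by at most $d^{\tau}$, and it increases neither $x$ nor $x/K$. So the last two hypotheses persist, $K \ge m^{\eps/2}$, and now
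\begin{equation} \label{reg}
|B \cap d\Z| \le Kd^{-\tau} \quad \text{for all} \quad d \in \N \,.
\end{equation}
In particular, any $(1-O(1/L))K$ elements of $B$ have greatest common divisor $1$. If $x \le 4X$, then we are done. So we may suppose that $\ell = p/x$ satisfies $m^{0.025} \le \ell < m/4$. Put $r = \lceil L^3 \rceil$, $N = \lfloor \ell/(2r) \rfloor \ge m^{0.02}$, and $\Theta = 2x/N$.

\begin{enumerate}
\item[{\bf A1.}\,] There is a set $E \subset \Z^2$ of at least $(1-4/L^2)K$ vectors, with distinct first coordinates in $B$, such that $|\det (e,e')| \le \Theta$ for all $e, e' \in E$, and every line through the origin contains fewer than $K/L^2$ vectors of $E$.
\end{enumerate}

{\it Proof of \,{\bf A1}}.\, Let $b_0 = \max B$. Choose $b', b'', b_1, \ldots, b_r \in B$ and $n_1, \ldots, n_r \in [0,N-1]$ uniformly and independently. The sum $Z = b' + b'' + \sum n_{\nu}b_{\nu}$ is at most $p$. It is never congruent to $p$ modulo $b_0$, since otherwise $p$ would be a sum of elements of $B$, necessarily of at most $2\ell \le m$ of them. Put
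\[
\varphi (\xi) = \frac 1K \sum_{b \in B} \mathrm e^{2\pi \mathrm i b \xi} \quad \text{and} \quad \psi (\xi) = \frac{1}{KN} \sum_{b \in B} \sum_{n=0}^{N-1} \mathrm e^{2\pi \mathrm i nb \xi} \,.
\]
Fourier inversion and Parseval's identity modulo $b_0$ give
\[
\sum_{a=1}^{b_0-1} |\varphi (a/b_0)|^2 |\psi (a/b_0)|^r \ge 1 \quad \text{and} \quad \sum_{a=0}^{b_0-1} |\varphi (a/b_0)|^2 = \frac{b_0}{K} \le m^2 \,.
\]
So some $\xi = a/b_0 \notin \Z$ satisfies $|\psi (\xi)| \ge m^{-2/r} \ge 1 - 2/L^2$. If $\dist (b\xi, \Z) > 1/N$, then the inner sum in $\psi (\xi)$ has modulus at most $N/2$. Hence, for all but $4K/L^2$ elements $b \in B$, there is an integer $z$ with $|z - b\xi| \le 1/N$. Let $E$ be the set of these vectors $(b,z)$. The bound on the determinants is immediate.

Let $(d,z_0)$, with $d > 0$, be the primitive vector on a line through the origin which meets $E$. Then $|z_0 - d\xi| \le 2d/(Nx)$, and so $|dz - z_0b| \le 3d/N$ for all $(b,z) \in E$. If $d < N/3$, then all of $E$ lies on the line. This forces $d = 1$ and $\dist (\xi, \Z) < 1/b_0$, which is false. Thus $d \ge N/3$. By \eqref{reg}, the line contains at most $K(N/3)^{-\tau} < K/L^2$ vectors of $E$. This proves {\bf A1}.

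\smallskip
We call $pz/b$ the {\it slope} of $(b,z)$. If $e, e' \in E$ have distinct slopes, then each vector of $E$ in the cone spanned by them equals $\alpha e + \beta e'$ with $0 \le \alpha, \beta < 2$. Therefore
\begin{equation} \label{four}
\text{each class modulo $\Z e + \Z e'$ contains at most four vectors of $E$ from this cone.}
\end{equation}

Order $E$ by slope and put $K' = \lceil K/L^2 \rceil$. For $s \in [0,4L]$, let $E_s$ arise from $E$ by deleting the first $sK'$ and the last $sK'$ vectors, and let $\Gamma_s$ be the lattice generated by $E_s$. Then $|E_s| = (1-O(1/L))K$. By \eqref{four}, applied to the first and last vectors of $E_s$, we have $(\Z^2 : \Gamma_s) \le 8\Theta/K \le m^2$. The chain of the $\Gamma_s$ thus has at most $2 \log_2 m < 3L$ strict inclusions, and we fix an $s$ with $\Gamma_s = \Gamma_{s+1}$.

From now on we use only the vectors of $E_s$. Their first coordinates have greatest common divisor $1$, so $\Gamma_s$ has a basis $(1,z_1), (0,z_2)$ with $z_2 \in \N$. The map $(b,z) \mapsto (b, (z-z_1b)/z_2)$ preserves the order of the slopes and does not increase determinants. So we may suppose that $\Gamma_s = \Gamma_{s+1} = \Z^2$.

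Let $f_0, f_3$ be the first and last vectors of $E_s$, and let $f_1, f_2$ be those of $E_{s+1}$. Each of the three cones between consecutive $f_{\nu}$ contains at least $K'$ vectors of $E_s$. By {\bf A1}, the slopes $\rho_{\nu}$ of the $f_{\nu}$ therefore satisfy $\rho_0 < \rho_1 < \rho_2 < \rho_3$. Let $y/w$ be a fraction with $\rho_1 \le y/w \le \rho_2$ and with $w \in \N$ minimal. After changing the sign of all second coordinates if necessary, we have $y/w \ge (\rho_1+\rho_2)/2$. Let $F$ be the set of vectors in $E_s$ with slope at least $\rho_1$.

\begin{enumerate}
\item[{\bf A2.}\,] The vector $v = (wp, y)$ is a sum of vectors from $F$.
\end{enumerate}

{\it Proof of \,{\bf A2}}.\, Put $\delta = \rho_2 - \rho_1$, $\delta' = \rho_3 - \rho_2$, and
\[
\beta_3 = \frac 18 \min \Big\{ 1, \frac{\delta}{\delta'} \Big\}, \quad \beta_1 = \frac{\rho_2 - y/w + \beta_3 \delta'}{\delta}, \quad \beta_2 = 1 - \beta_1 - \beta_3 \,.
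\]
Then $0 \le \beta_1 \le 5/8$, $\beta_2 \ge 1/4$, $\max \{\beta_1, \beta_3\} \ge 1/8$, and $\sum \beta_{\nu}\rho_{\nu} = y/w$. Hence $v = \alpha_1f_1 + \alpha_2f_2 + \alpha_3f_3$, where $\alpha_{\nu}$ is $wp\beta_{\nu}$ divided by the first coordinate of $f_{\nu}$. Thus we can write $\{f_1, f_3\} = \{f, f'\}$ in such a way that the coefficients of $f_2$ and $f$ are at least $\ell/8$. Let $\alpha' \ge 0$ be the coefficient of $f'$.

Put $\Lambda = \Z f_2 + \Z f$ and $P = |\det (f_2,f)|$. The set $F$ generates $\Z^2$, and by \eqref{four} it meets at least $K'/4$ classes modulo $\Lambda$. In particular, $P \ge K'/4$. By Lemma \ref{2.5}.1, there is a sum $v'$ of at most $8P/K'$ vectors from $F$ with
\[
v'' = v - \lfloor \alpha' \rfloor f' - v' \in \Lambda \,.
\]
By Cramer's rule, each vector of $F$ has coordinates of modulus at most $\Theta/P$ in the basis $(f_2, f)$. So the coordinates of $v''$ in this basis are integers which are at least
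\[
\frac{\ell}{8} - \Big( 1 + \frac{8P}{K'} \Big) \frac{\Theta}{P} \ge \frac{\ell}{8} - \frac{12 \Theta}{K'} = \frac{\ell}{8} - O \Big( \frac{L^5x}{\ell K} \Big) > 0 \,.
\]
This proves {\bf A2}.

\smallskip
Let $T$ be the sequence of the elements $bg$, where $(b,z)$ runs through the summands in {\bf A2}. Then $|T| \le 2w\ell$. If $w = 1$, then $\|T\|_g = 1$ and $|T| \le m$, which is impossible. So $w \ge 2$. Let $y'/w' < y/w < y''/w''$ be the neighbours of $y/w$ among the fractions with denominator at most $w$. Then
\[
w' + w'' = w \quad \text{and} \quad yw' - y'w = y''w' - y'w'' = 1 \,.
\]
The minimality of $w$ gives $y'/w' < \rho_1$ and $\rho_2 < y''/w''$. Consider the linear forms
\[
c'(b,z) = w'pz - y'b \quad \text{and} \quad c''(b,z) = y''b - w''pz, \quad \text{which satisfy} \quad w''c' + w'c'' = b \,.
\]
Both are positive on $E_{s+1}$, and hence they are smaller than $p$ there. It follows that $p \nmid y'y''$. So on $E_{s+1}$ the forms give the values of $bg$ with respect to $-g/y'$ and $g/y''$.

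Since $c'$ is positive on $F$ and $c'(v) = p$, the sequence $T$ has index one. Therefore $2w\ell > m$, and $\max \{w', w''\} \ge w/2 > x/(4X)$. Thus one of $c'$ and $c''$ is at most $4X$ on all of $E_{s+1}$.
\end{proof}

We apply Proposition \ref{3.3} twice. The first application gives a cover which misses many small integers. This cover concentrates a large part of $A$ enough for the second application.

\begin{proposition} \label{3.4}
Let $A \subset G$ be such that $|A| \ge Xm^{-\eps}$ and $A^{[m]}$ is $m$-free. Then there are a generator $g$ and a set $D \subset [1,4X]$ with $\gcd D = 1$, $Dg \subset A$, and $|D| \ge Xm^{-6\eps}$.
\end{proposition}

\begin{proof}
If $X \le m^{6\eps}$, take $g \in A$ and $D = \{1\}$. Let $X > m^{6\eps}$. We first prove a weaker statement.

\begin{enumerate}
\item[{\bf A.}\,] There are a generator $g$ and a set $D \subset [1,5X]$ with $\gcd D = 1$ and $Dg \subset A$ such that $Y = \max D$ satisfies $Y \ge Xm^{-2\eps}$ and $Y/|D| \le m^{0.57}$.
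\end{enumerate}

{\it Proof of \,{\bf A}}.\, For $m \le x < p$, let $V$ be the set of integers $b$ with $x/2 < b \le x$ having no prime divisor up to $\min \{m^2, \sqrt x\}$. By Proposition \ref{2.4}.1 and by averaging over the generators, there is a generator $g_0$ such that $B = \{ b \in V \mid bg_0 \in A\}$ satisfies
\[
|B| \ge |V||A|/p \ge x m^{-1-\eps-o(1)} \,.
\]

If $X \ge m^{0.56}$, take $x = pm^{-0.55}$. Proposition \ref{3.3} applies. It gives a generator $g$ and a set $B' \subset B$ with $|B'| \ge xm^{-1-\eps-o(1)}$ such that the elements of $B'g_0$ have $g$-values at most $4X$.

If $X < m^{0.56}$, take $x = m^{1+3\eps/2}$. Let $B' \subset B$ have two elements, say $B'g_0 = \{a, a'\}$. Put $H = \lfloor m/2 \rfloor$ and apply Lemma \ref{3.1} to $A^{[m]}$ and the $(a,H)$-cover $a^H$ of $[0,H]$. Since $a'$ occurs $m$ times, it has denominator $j \le 5X$ and offset in $[1,4X]$. So both $a$ and $a'$ have values at most $5X$ with respect to $g = a/j$.

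In either case, let $c_b$ be the $g$-value of $bg_0$ and put $D = \{c_b \mid b \in B'\}$. After a change of generator, $\gcd D = 1$. Clearly $Y/|D| \le 5X/|B'| \le m^{0.57}$.

The points $(b,c_b)$ lie in the lattice $\{(b,c) \in \Z^2 \mid bg_0 = cg\}$, which has determinant $p$. Assume that they lie on one line through the origin. Then $b = dc_b$ for all $b \in B'$, with an integer $d \ge x/(10X) > 1$. If $\sqrt x \le m^2$, this is impossible, because $B'$ consists of at least two primes. Otherwise $X \ge m^{0.56}$ and $d > m^2$, so $|B'| \le x/m^2$, which is again impossible.

Thus the convex hull of these points and the origin has area at least $p(|B'|-1)/2$, by Pick's Theorem. This area is at most $xY$. We obtain $Y \ge p|B'|/(4x) \ge Xm^{-2\eps}$, which proves {\bf A}.

\smallskip
By Lemma \ref{2.5}.2, $W = (Dg)^{[\lfloor m/2 \rfloor]}$ is a $(g,m/2)$-cover of $[u,H]$, where $u = Xm^{0.58}$ and $H = Ym/4$. Lemma \ref{3.1} applies with $J \le 9m^{2\eps}$. Every element of $A$ occurs at least $m/2$ times in $A^{[m]}W^{-1}$, so its offset $i$ satisfies $-u < i < 4X$.

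At most half of the elements of $A$ have $|i| \le |A|/(4J)$. For the others, $|i|$ lies in one of $O(\log m)$ dyadic ranges. So there are at least $Xm^{-4\eps}$ elements with the same denominator $j$, with offsets of the same sign, and with $x/2 < |i| \le x$ for one $x \le u$. Their number $K$ satisfies $K \ge m^{\eps}$ and $x/K \le m^{0.59}$, while $(p/x)^2 \ge m^{0.84}$. We apply Proposition \ref{3.3} with the generator $\pm g/j$, and divide the resulting values by their greatest common divisor.
\end{proof}

\begin{proposition} \label{3.5}
Let $S$ be an $m$-free sequence with $\mathsf h (S) = m$ in which at least $Xm^{-\eps}$ elements have multiplicity $m$, and put $I = Xm^{10\eps}$. Then there are a generator $g$ and sequences $W, S^*$ with $WS^* \mid S$ having the following properties.
\begin{enumerate}
\item $W$ is a $(g, 3m^{1-\eps})$-cover of an interval $[u,H]$ with $u + I \le H < p$.

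\item $|S^*| \ge |S| - O(pm^{-\eps})$, and all terms of $S^*$ have $g$-value at most $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{3.4} to the set of elements of multiplicity $m$, and call the resulting generator and set $g_0$ and $D$. Put
\[
l_0 = \lceil 2m^{1-\eps} \rceil, \quad W_0 = (Dg_0)^{[l_0]}, \quad \text{and} \quad H_0 = m^{1-\eps} \max D \,.
\]
Then $|W_0| = O(pm^{-\eps})$ and $pm^{-7\eps} \le H_0 < p$. By Lemma \ref{2.5}.2, $W_0$ is a $(g_0,l_0)$-cover of $[I,H_0]$.

Let $d \in [1, 3p/H_0]$ be maximal such that some $W \mid S$ with $|W| \le |W_0| + d$ is a $(g_0/d, l_0+d)$-cover of $[(3d-2)I, dH_0]$. The value $d = 1$ qualifies, so $d$ exists. Put $g = g_0/d$, $u = (3d-2)I$, and $H = dH_0$. Then $u \le Xm^{18\eps}$, and $H < p$ because $S$ is $m$-free. This gives Property 1.

Lemma \ref{3.1} applies to $W$, and $dJ \le 3p/H_0 \le 3m^{7\eps}$. Let $j \in [2,J]$. If $j-1$ terms of $SW^{-1}$ had denominator $j$ and offsets in $[1,I]$, then by Lemma \ref{3.1}.2 we could replace $d$ by $jd$. Together with Lemma \ref{3.1}.1 and \ref{3.1}.3, this shows that all but
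\[
O(J^3 + Jp/I) = O(pm^{-\eps})
\]
terms of $SW^{-1}$ either have $g$-value at most $I$ or have offset in $[-u,-1]$. It remains to bound the number of terms of the second kind.

There are at most $Ju$ elements with such an offset. So those of multiplicity less than $\sqrt m$ in $S$ account for $O(pm^{-\eps})$ terms. For $j \in [1,J]$, let $D_j$ be the set of all $i \in [-u,-1]$ such that $i(g/j)$ has multiplicity at least $\sqrt m$.

Assume that $|D_j| \ge Xm^{-8\eps}$ for some $j$. We apply Lemma \ref{3.2} with the generator $g/j$ and with
\[
D^+ = \{ jdt \mid t \in D \}, \quad D^- = D_j, \quad N = Xm^{18\eps}, \quad R = m^{26\eps} \,.
\]
It gives a sequence of index one and length at most $2m^{130\eps} \le \sqrt m$. This sequence divides $S$, a contradiction. So the sets $D_j$ account for at most $JXm^{1-8\eps} = O(pm^{-\eps})$ terms, and Property 2 follows.
\end{proof}

The last lemma turns approximate structure into the exact bound.

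\begin{lemma} \label{3.6}
Let $S$ be a sequence over $G$ with $|S| = p$ and $4 \le h = \mathsf h (S) \le 10^{-4}p$. Suppose that, for some generator $g$, all but at most $10^{-4}p$ terms have $g$-value at most $p/h$. Then $S$ is not $h$-free.
\end{lemma}

\begin{proof}
Assume that $S$ is $h$-free, and put $Y = p/h$.

\begin{enumerate}
\item[{\bf A.}\,] If $U \mid S$ and $r = h - |U| \ge 2$, then $p - p\|U\|_g \notin [Y/10, 3rY/4]$.
\end{enumerate}

{\it Proof of \,{\bf A}}.\, At most $Y/1000$ integers $b \in [1,Y]$ have $\mathsf v_{bg}(S) < 0.9h$, and at most ten have $\mathsf v_{bg}(U) > 0.1h$. So the set $D$ of all $b \in [1,Y]$ with $\mathsf v_{bg}(SU^{-1}) \ge 0.8h$ misses at most $Y/500$ elements of $[1,Y]$. Choose distinct $b_1, b_2 \in D \cap [0.75Y, 0.8Y]$.

Assume that $p - p\|U\|_g$ lies in the stated interval. Subtract $b_1$ and $b_2$ from it alternately, as long as the remainder exceeds $3Y/2$. After at most $r-2$ steps the remainder lies in $[Y/10, 3Y/2]$. It is the sum of each of at least $Y/20 - 2$ disjoint pairs from $[1,Y]$, and one of these pairs lies in $D \setminus \{b_1, b_2\}$. So at most $r$ terms of $SU^{-1}$ complete $U$ to a sequence of $g$-norm one. This contradiction proves {\bf A}.

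\smallskip
Replace each term of $S$ of value greater than $p - Y/10$ by its negative. Since $S$ contains no pair $a(-a)$, the largest multiplicity is still $h$. By Proposition \ref{2.2}.1, the new sequence has a nonempty zero-sum subsequence with at most $h$ terms. Suppose that it consists of $f$ replaced terms and of $n$ unchanged terms with values $t_1 \ge \ldots \ge t_n$. Then $n + f \le h$. Since $S$ is $h$-free, we have either
\[
f = 0 \ \text{ and } \ \sum t_{\nu} \ge 2p, \qquad \text{or} \qquad f \ge 1 \ \text{ and } \ \sum t_{\nu} > p - fY/10 \,.
\]
In particular $n \ge 1$, and $t_1 \le p - Y/10$. Let $s \in [1, \min \{n, h-2\}]$ be maximal with
\[
\Delta = p - (t_1 + \ldots + t_s) \ge Y/10 \,.
\]
We show that $\Delta \le 3(h-s)Y/4$, contrary to {\bf A}.

If $s = n$, then $f \ge 1$ and $\Delta < fY/10 \le (h-s)Y/10$. Now let $s < n$. We claim that $\Delta < t_{s+1} + Y/10$. For $s < h-2$ this follows from the maximality of $s$. For $s = h-2$, the case $f = 0$ would give $t_1 + \ldots + t_s \ge 2p(h-2)/h \ge p$. So $f = 1$ and $n = s+1$, and the claim holds again. Since $t_{s+1} \le (p-\Delta)/s$, we get
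\[
\frac{\Delta}{Y} < \frac{h}{s+1} + \frac{1}{10} \le \frac 34 (h-s) \,.
\]
The last inequality holds for $s = 1$ and $s = h-2$ because $h \ge 4$, and hence for all $s$ in between by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
We may restrict to sequences of length exactly $p$. Assume that for infinitely many primes $p$ there is such a sequence $S$ which is $h$-free, where $h = \mathsf h (S)$. By Proposition \ref{2.2}.2 we have $4 \le h < p/2$. Put $A = \supp (S)$. We let $p \to \infty$ along primes for which $|A|/p$ and $h/p$ converge.

\smallskip
\noindent
CASE 1: \ $|A|/p \to \eta > 0$.

Put $k_0 = \min \{h, \lceil 4/\eta \rceil\} \ge 4$, and let $k \in [3,k_0]$. By Weyl's criterion there is a constant $C = C(k) \ge 2$ with the following property. If $a_1, \ldots, a_{k-1} \in G$ satisfy no nontrivial linear relation with coefficients in $[-C,C]$, then for some generator all their values are smaller than $p/k$. If moreover $a_1 + \ldots + a_k = 0$, then the $a_{\nu}$ are distinct and $a_1 \cdot \ldots \cdot a_k$ has index one. Hence the equation $a_1 + \ldots + a_k = 0$ has only $O(p^{k-2})$ solutions in $A$. For $k \le 2$ it has none.

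By Proposition \ref{2.3}.1 there is a set $A' \subset A$ with $|A'| = |A| - o(p)$ in which these equations have no solution for any $k \in [1,k_0]$. Put $A_0 = A' \cup \{0\}$. Then $(k_0-1)A_0$ is disjoint from $-A'$, and the Cauchy--Davenport Theorem gives
\[
k_0|A'| < |2A_0| + (k_0-2)|A'| \le p \,.
\]
It follows that $k_0 = h$, so $h$ is bounded. Since $|A| \ge p/h$, we also get $|A_0| = (1+o(1))p/h$ and $|2A_0| = (2+o(1))|A_0|$.

By Proposition \ref{2.3}.2, there are a generator $g$ and integers $0 \le y \le y'$ with $A_0 \subset [-y,y']g$ and $y + y' = (1+o(1))p/h$. Since $A'$ and $-A'$ are disjoint, we have $|A'| \le y'$, and so $y = o(p)$. Thus all but $o(p)$ terms of $S$ have $g$-value at most $p/h$. This contradicts Lemma \ref{3.6}.

\smallskip
\noindent
CASE 2: \ $|A| = o(p)$.

For $k \in \N$ put $A_k = \{ a \in G \mid \mathsf v_a (S) \ge k\}$, so that $\sum_k |A_k| = p$. Each fixed $k$ contributes $o(p)$ to this sum, and $\sum_k k^{-1-\eps}$ converges. Hence, for large $p$, there is a largest $m \le h$ with $|A_m| \ge pm^{-1-\eps}$, and $m \to \infty$. Reducing all multiplicities of $S$ to at most $m$ removes $\sum_{k > m} |A_k| = o(p)$ terms.

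We apply Proposition \ref{3.5} to the reduced sequence and obtain $g$, $W$, and $S^*$. Here $|S^*| = (1-o(1))p$, and the terms of $S^*$ have $g$-values at most $I = o(p)$. Put $h' = h - \lceil 3m^{1-\eps} \rceil = (1-o(1))h$. Then
\begin{equation} \label{top}
\|U\|_g < 1 \quad \text{for all} \quad U \mid S^* \quad \text{with} \quad |U| \le h' \,.
\end{equation}
Indeed, otherwise we could subtract the values of $U$ from $p$ one at a time until we reach the interval covered by $W$. This would give a subsequence of index one with at most $h$ terms.

\smallskip
\noindent
CASE 2.1: \ $h = o(p)$.

By \eqref{top}, fewer than $h$ terms of $S^*$ have value at least $p/h'$. At most $h(p/h' - p/h + 1) = o(p)$ terms have a value between $p/h$ and $p/h'$. This again contradicts Lemma \ref{3.6}.

\smallskip
\noindent
CASE 2.2: \ $h/p$ has a positive limit.

Assume that $\mathsf v_g (S^*) \le h/2$. Adjoining $\lfloor h/2 \rfloor$ copies of $g$ to $S^*$ keeps all multiplicities at most $h$, and it does not change the $h'$ largest values. By Lemma \ref{2.5}.3, their sum is at least $(|S^*| + \lfloor h/2 \rfloor)h'/h > p$, contrary to \eqref{top}. So $\mathsf v_g (S^*) > h/2 > I$.

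By Proposition \ref{2.2}.1, $S$ has a nonempty zero-sum subsequence with values $t_1 \ge \ldots \ge t_n$, where $n \le h$. Their sum is at least $2p$. Let $s$ be maximal with $\Delta = p - (t_1 + \ldots + t_s) > 0$, and let $U$ consist of the first $s$ terms. Then $1 \le s \le h/2$, and $U$ does not contain $g$. Moreover $\Delta \le t_{s+1} \le (p-\Delta)/s$, so $\Delta \le p/(s+1)$.

Remove from $S^*$ the terms used in $U$, and set aside $\lfloor I \rfloor$ copies of $g$. At least $(1-o(1))p - s \ge h$ terms remain. By Lemma \ref{2.5}.3, the $h - s - \lfloor I \rfloor$ largest of their values have sum at least
\[
(1-o(1)) \Big( 1 - \frac sh \Big)^2 p > \frac{p}{s+1} \ge \Delta \,.
\]
For the strict inequality, note that the left side is $(1-o(1))p$ if $s \le 3$, and that it is always at least $(1/4-o(1))p$. We subtract these values from $\Delta$ as long as the remainder stays nonnegative. The final remainder is smaller than $I$, and we fill it with the copies of $g$ set aside. This completes $U$ to a subsequence of $g$-norm one with at most $h$ terms, the final contradiction.
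\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
Apply Theorem \ref{1.1} to $A^{[h]}$ with $h = \lceil p/|A| \rceil$.
\end{proof}

\begin{remark} \label{3.7}
Let $\mathsf t (n)$ be the least length which forces a sequence over $\Z/n\Z$ to have a subsequence of index one. Gao et al.\ asked for the value of $\mathsf t (n)$ and showed that $\mathsf t (n) \ge n + \lfloor n/4 \rfloor - 4$ for $n \equiv 2 \pmod 4$ with $n \ge 22$ (\cite[Section 5]{GLPPW}). Their example uses terms congruent to $1$ modulo a large divisor of $n$. With many such terms we show that
\[
\limsup_{n \to \infty} \frac{\mathsf t (n)}{n} = \infty \,.
\]

Let $r \in \N$ and $u_0 = 1$. Choose primes $u_1, \ldots, u_r$ with $u_j \ge 20u_{j-1}$ and $u_j \equiv 1 \pmod{u_i}$ for $i < j$. For each $i \in [1,r]$, nested intervals yield an integer $e_i$ such that the fractional part $\theta_{ij}$ of $e_iu_j/u_i$ lies between $0.6$ and $0.7$ for all $j \in [0,i-1]$. By the congruences, the same holds for $j > i$.

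Choose a large $d$ with $de_i \equiv -1 \pmod{u_i}$ for all $i \in [1,r]$. Let $M \equiv 1 \pmod d$ be any positive integer divisible by all primes up to $d$ which do not divide $d$, and put $n = dM$. Let $a_i$ be the unit modulo $n$ with $a_i \equiv u_i \pmod d$ and $a_i \equiv 1 \pmod M$. For $j \ne i$, the number $v = u_j/u_i + \theta_{ij}d$ is an integer with $u_iv \equiv u_j \pmod d$. So the $a_i$-value of $a_j$ is $1 + (v-1)M$, which lies strictly between $n/2$ and $3n/4$.

Assume that $S = (a_1 \cdot \ldots \cdot a_r)^{\lfloor n/4 \rfloor}$ has a subsequence $T$ with $\|T\|_g = 1$ for some generator $g$. Reduction modulo $M$ shows that $M$ divides $|T|$. So some term $a_i$ of $T$ has $g$-value at most $d$. This value is coprime to $n$, hence it equals $1$ and $g = a_i$. Then $T$ has at most one term different from $a_i$, so it contains $a_i$ more than $n/4$ times, a contradiction. Thus $\mathsf t (n) > r \lfloor n/4 \rfloor$.
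\end{remark}

\end{document}
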